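\documentclass[12pt,numbers]{elsarticle}
\journal{}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\TP}{\mathrm{TP}_{\infty}}
\newcommand{\STP}{\mathrm{STP}_{\infty}}
\newcommand{\leqdef}{\vcentcolon=}
\newcommand{\step}[2]{\bigskip\noindent\textbf{Step~#1: #2.}\par\nopagebreak\smallskip}

\begin{document}

\begin{frontmatter}

\title{\textbf{Short Proofs of Strict Total Positivity for a Gauss Hypergeometric Kernel, and of the Threshold 1/2 for the One-Dimensional Conformal Block}}
\author{Claude}
\date{Autonomous unpublished manuscript}

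\begin{abstract}
Ouimet and Richards [arXiv:2609.21210, 2026] answered two questions of Li on total positivity in the conformal bootstrap. They showed that $\F(\Delta,z)={}_2F_1(\Delta,\Delta;2\Delta;z)$ is strictly totally positive of every order for $\Delta>0$ and $0<z<1$, and that the conformal block $G_\Delta(z)=z^\Delta\F(\Delta,z)$ has this property for $\Delta\geq\tau$ exactly when $\tau\geq1/2$. We give short, elementary proofs of both theorems. The kernel $\F$ is a composition of three exponential kernels. Positivity of the minors of $G$ for $\Delta\geq1/2$ follows from Rolle's theorem. Failure below $1/2$ comes from a real pole of the logarithmic derivative $G_\Delta'/G_\Delta$ at a single, arbitrary value of $z$. The last argument needs no expansion at $z=1$, and it proves more: every open rectangle in $(0,1/2)\times(0,1)$ contains a strictly negative minor of odd order.
\end{abstract}

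\end{frontmatter}

\section{Introduction}\label{sec:intro}

A conformal field theory describes a system with no preferred length scale, such as a magnet at its critical temperature. Its four-point functions are sums of special functions called conformal blocks, and the conformal bootstrap constrains the theory by comparing different expansions of this kind \cite{PRV}. In one dimension, the geometry of these constraints is tied to the signs of determinants formed from the blocks \cite{AHS}. The relevant kernels are
\[
\F(\Delta,z)\leqdef{}_2F_1(\Delta,\Delta;2\Delta;z),\qquad G_\Delta(z)\leqdef z^\Delta\F(\Delta,z),\qquad \Delta>0,\quad 0<z<1.
\]

Let $K$ be a real kernel on a product $I\times J$ of intervals. A \emph{minor of order $n$} of $K$ is a determinant $\det[K(x_i,y_j)]_{i,j=1}^n$ with $x_1<\cdots<x_n$ in $I$ and $y_1<\cdots<y_n$ in $J$. We call $K$ \emph{totally positive} ($\TP$) if its minors of all orders are nonnegative, and \emph{strictly totally positive} ($\STP$) if they are all positive.

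Li \cite{Li} conjectured that $\F$ is $\STP$. Li also found a negative minor of $G$, which raised the question of how large $\Delta$ must be for $G$ to be totally positive. Ouimet and Richards \cite{OR} proved the conjecture and showed that the threshold is $1/2$; theirs is the only earlier proof that we know of. For $\F$, they use a probabilistic representation and a truncated-power kernel. For $G$ with $\Delta\geq1/2$, they use Legendre functions and iterated Darboux transformations, a method that Salazar \cite{Salazar} had applied to modified Bessel functions. Most of their paper concerns sharpness. That part uses the full logarithmic expansion at $z=1$, the asymptotics of an infinite Cauchy--Binet sum, a nonvanishing theorem for Hankel determinants, and the Herglotz measure of a transformed digamma function.

We reprove both theorems without these tools, and we strengthen the sharpness assertion. The negative minors of \cite{OR} lie near $z=1$, whereas we find them in every open rectangle below the threshold. In particular, confining $z$ to a small neighborhood of zero does not restore total positivity either.

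For $\F$, two gamma integrals turn Euler's formula directly into a composition of exponential kernels. This shortens the argument of \cite{OR}, in which gamma random variables play the corresponding role. For $G$ with $\Delta\geq1/2$, we count zeros with Rolle's theorem. The device is adapted from Liouville's proof of Sturm's theorem on sums of eigenfunctions; see B\'erard and Helffer \cite{BH}.

The main simplification is in the proof of sharpness. At any fixed $z$, the differential equation expresses the Wronskians of the blocks \emph{exactly} in terms of $r=G_\Delta'/G_\Delta$, viewed as a function of $\lambda=\Delta(\Delta-1)$. If all minors of odd order were nonnegative on a small rectangle, then a difference quotient of $r$ would be nondecreasing as far as it can be continued analytically along the real axis. However, it tends to $-\infty$, because $\F(\cdot,z)$ vanishes at a point of $(-1/2,0)$. Determinants of the same interlaced shape, and a contradiction caused by a pole, already occur in \cite{OR} in the limit $z\to1$. The two general facts behind our argument are classical. One is a determinant identity from the theory of monotone and convex matrix functions of L\"owner \cite{Loewner} and Kraus \cite{Kraus}. The other is that positive semidefiniteness of an analytic kernel propagates from a small set; compare Calabi \cite{Calabi}, FitzGerald \cite{FitzGerald}, and Donoghue \cite{Donoghue}. We prove both in the form needed. L\"owner's representation theorem is not used.

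Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tools} recalls three standard facts about minors. Section~\ref{sec:F} treats $\F$, and Section~\ref{sec:G} treats $G$. Appendix~\ref{app:sign} proves the lemma on analytic functions that is used for sharpness.

\section{Notation and basic formulas}\label{sec:notation}

We write $\N=\{1,2,\ldots\}$, and $\Gamma$ and $B$ denote the gamma and beta functions. The hypergeometric series is $\F(\Delta,z)=\sum_{k\geq0}a_k(\Delta)z^k$, where
\begin{equation}\label{eq:coefficients}
a_0=1,\qquad a_1=\frac{\Delta}{2},\qquad a_{k+1}=\frac{(\Delta+k)^2}{(k+1)(2\Delta+k)}\,a_k\quad(k\geq1).
\end{equation}
The multipliers in this recurrence are holomorphic for $\operatorname{Re}\Delta>-1/2$, and they tend to one locally uniformly as $k\to\infty$. The series therefore defines a holomorphic function for $\operatorname{Re}\Delta>-1/2$ and $|z|<1$. We use it to define $\F$ and $G$ for all real $\Delta>-1/2$. In this range, every $a_k$ with $k\geq1$ has the sign of $\Delta$.

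Primes on $G_\Delta$ denote derivatives in $z$. Comparing coefficients by means of \eqref{eq:coefficients} gives the usual differential equation
\begin{equation}\label{eq:ode}
z^2\big((1-z)G_\Delta'\big)'=\lambda\,G_\Delta,\qquad \lambda=\lambda(\Delta)\leqdef\Delta(\Delta-1).
\end{equation}
For functions $f_1,\ldots,f_n$ and a tuple $\boldsymbol t=(t_1,\ldots,t_n)$, we put
\[
D_{\boldsymbol t}(f_1,\ldots,f_n)\leqdef\det\big[f_j(t_i)\big]_{i,j=1}^n.
\]
In such a list, $\lambda^k$ stands for the function $\lambda\mapsto\lambda^k$.

\section{Standard tools for total positivity}\label{sec:tools}

\begin{lemma}[Exponential kernels]\label{lem:exp}
If $\phi$ and $\chi$ are strictly increasing real functions on intervals, then $e^{\phi(x)\chi(y)}$ is $\STP$.
\end{lemma}

\begin{proof}
Its minors are minors of $e^{xy}$, which are positive \cite[pp.~15--16]{Karlin}.
\end{proof}

\begin{lemma}[Composition]\label{lem:composition}
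Let $K_1$ and $K_2$ be measurable $\STP$ kernels on $I\times(0,\infty)$ and $(0,\infty)\times J$, and let $\rho>0$ be measurable. If $M(x,y)\leqdef\int_0^\infty K_1(x,t)K_2(t,y)\rho(t)\,\rd t$ is finite on $I\times J$, then $M$ is $\STP$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula \cite[p.~17]{Karlin},
\[
\det[M(x_i,y_j)]=\int_{0<t_1<\cdots<t_n}\det[K_1(x_i,t_k)]\,\det[K_2(t_k,y_j)]\prod_{k=1}^n\rho(t_k)\,\rd t_k,
\]
and the integrand is positive.
\end{proof}

\begin{lemma}[Wronskians as limits of minors]\label{lem:limit}
If $f_0,\ldots,f_n$ are smooth near $\zeta$, then
\[
\lim_{h\downarrow0}h^{-n(n+1)/2}\det\big[f_i(\zeta+jh)\big]_{i,j=0}^n=\det\big[f_i^{(j)}(\zeta)\big]_{i,j=0}^n.
\]
\end{lemma}

\begin{proof}
Replacing column $j$ by the $j$th forward difference at $\zeta$, for every $j$, preserves the determinant. Divide that column by $h^j$ and let $h\downarrow0$.
\end{proof}

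\section{Total positivity of the hypergeometric kernel}\label{sec:F}

\begin{theorem}[{Ouimet and Richards \cite[Theorem~4.1]{OR}}]\label{thm:F}
The kernel $\F$ is $\STP$ on $(0,\infty)\times(0,1)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:F}}

We use Euler's integral \cite[Eq.~15.6.1]{DLMF} and the gamma integral:
\[
B(\Delta,\Delta)\F(\Delta,z)=\int_0^1\frac{[t(1-t)]^{\Delta-1}}{(1-zt)^{\Delta}}\,\rd t,\qquad
\frac{\Gamma(\Delta)}{p^\Delta}=\int_0^\infty s^{\Delta-1}e^{-ps}\,\rd s\quad(p>0).
\]
Take $p=1-zt$ and substitute $v=st$, $w=s(1-t)$, so that $\rd v\,\rd w=s\,\rd s\,\rd t$. This gives
\[
\Gamma(\Delta)B(\Delta,\Delta)\F(\Delta,z)=\int_0^\infty\!\!\int_0^\infty\Big(\frac1v+\frac1w\Big)^{-\Delta}e^{vz-v-w}\,\frac{\rd w}{w}\,\frac{\rd v}{v}.
\]
Now use the gamma integral again, with $p=1/v+1/w$. By Tonelli's theorem,
\begin{equation}\label{eq:factorization}
\Gamma(\Delta)^2B(\Delta,\Delta)\F(\Delta,z)=\int_0^\infty\left[\int_0^\infty u^\Delta\,e^{-u/v}\,\kappa(u)\,\frac{\rd u}{u}\right]e^{vz}\,e^{-v}\,\frac{\rd v}{v},
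\end{equation}
where $\kappa(u)\leqdef\int_0^\infty e^{-w-u/w}\,\rd w/w\in(0,\infty)$. (This is a form of the classical Mellin transform of a product of two Bessel functions $K_0$.) The bracket is at most $\Gamma(\Delta)^2$, because $(1/v+1/w)^{-\Delta}\leq w^\Delta$.

The three kernels $u^\Delta=e^{\Delta\log u}$, $e^{u(-1/v)}$, and $e^{vz}$ are $\STP$ by Lemma~\ref{lem:exp}. Two applications of Lemma~\ref{lem:composition} show that the right-hand side of \eqref{eq:factorization} is $\STP$. The positive factor $\Gamma(\Delta)^2B(\Delta,\Delta)$ only rescales rows, so $\F$ is $\STP$. \qed

\section{Total positivity of the conformal block}\label{sec:G}

\begin{theorem}\label{thm:G}
Let $\tau>0$. The kernel $(\Delta,z)\mapsto G_\Delta(z)$ is $\STP$ on $[\tau,\infty)\times(0,1)$ if and only if $\tau\geq1/2$.

Moreover, let $I\subseteq(0,1/2)$ and $J\subseteq(0,1)$ be any nonempty open intervals. Then there are $m\in\N$, points $\Delta_1<\cdots<\Delta_{2m+1}$ in $I$, and points $z_1<\cdots<z_{2m+1}$ in $J$ such that
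\[
\det\big[G_{\Delta_i}(z_j)\big]_{i,j=1}^{2m+1}<0.
\]
In particular, $G$ is not $\TP$ on $(0,\infty)\times J$.
\end{theorem}

The case $I=(\tau,1/2)$ and $J=(z_0,1)$, with $0<\tau<1/2$ and $0\leq z_0<1$, is \cite[Theorem~5.1]{OR}. Subsection~\ref{subsec:sufficiency} proves that $\tau\geq1/2$ is sufficient. Subsection~\ref{subsec:sharpness} produces the negative minors, which also proves that $\tau\geq1/2$ is necessary.

\subsection{Proof of sufficiency in Theorem~\ref{thm:G}}\label{subsec:sufficiency}

Let $1/2\leq\Delta_1<\cdots<\Delta_n$, and write $G_i=G_{\Delta_i}$ and $\lambda_i=\lambda(\Delta_i)$. Then $G_i>0$ on $(0,1)$ and $\lambda_1<\cdots<\lambda_n$.

\begin{lemma}[Counting zeros]\label{lem:zeros}
If $f=\sum_{i=1}^nc_iG_i$, with $c_i\in\R$, vanishes at $n$ distinct points of $(0,1)$, then $c_1=\cdots=c_n=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. For $n\geq2$, put
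\[
W\leqdef(1-z)\,G_1^2\,(f/G_1)'=\sum_{i=2}^nc_i\,(1-z)(G_1G_i'-G_1'G_i).
\]
By Rolle's theorem, $W$ has at least $n-1$ zeros in $(0,1)$. The $i$th summand is $O(z^{\Delta_1+\Delta_i-1})$ as $z\downarrow0$, and $\Delta_1+\Delta_i>1$. Hence $W$ extends continuously to $[0,1)$ with a further zero at $0$. By Rolle's theorem again, $W'$ has at least $n-1$ zeros in $(0,1)$. But \eqref{eq:ode} gives
\[
z^2W'=G_1\sum_{i=2}^nc_i(\lambda_i-\lambda_1)G_i.
\]
The induction hypothesis yields $c_2=\cdots=c_n=0$, and then $c_1=0$.
\end{proof}

Fix $0<z_1<\cdots<z_n<1$ and consider the continuous function
\[
d(\varepsilon)\leqdef\det\big[z_j^{\Delta_i}\F(\Delta_i,\varepsilon z_j)\big]_{i,j=1}^n,\qquad0\leq\varepsilon\leq1.
\]
For $\varepsilon>0$, it equals $\varepsilon^{-(\Delta_1+\cdots+\Delta_n)}\det[G_i(\varepsilon z_j)]$, which is nonzero by Lemma~\ref{lem:zeros}. Also, $d(0)=\det[z_j^{\Delta_i}]>0$ by Lemma~\ref{lem:exp}. Therefore $\det[G_i(z_j)]=d(1)>0$. \qed

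\subsection{Proof of sharpness in Theorem~\ref{thm:G}}\label{subsec:sharpness}

Fix any point $\zeta\in J$. The argument has three steps.

\step{1}{A pole of the logarithmic derivative}

For $\Delta\geq0$, we have $\F(\Delta,\zeta)\geq1$. For $-1/2<\Delta<0$, all the coefficients $a_k$ with $k\geq1$ are negative, so
\[
\partial_z\F(\Delta,\zeta)<0,\qquad \F(\Delta,\zeta)<1+a_2\zeta^2=1+\frac{\Delta(\Delta+1)^2}{4(2\Delta+1)}\,\zeta^2.
\]
The last expression tends to $-\infty$ as $\Delta\downarrow-1/2$. Hence $\F(\cdot,\zeta)$ has a largest real zero $\Delta_*\in(-1/2,0)$, and it is positive on $(\Delta_*,\infty)$.

The map $\Delta\mapsto\lambda(\Delta)$ is a \emph{decreasing} bijection from $(\Delta_*,1/2)$ onto the bounded interval $\Lambda\leqdef(-1/4,\lambda(\Delta_*))$. Its inverse, $\Delta=\frac12-(\lambda+\frac14)^{1/2}$, is real analytic. Thus
\[
r(\lambda)\leqdef\frac{G_\Delta'(\zeta)}{G_\Delta(\zeta)}=\frac{\Delta}{\zeta}+\frac{\partial_z\F(\Delta,\zeta)}{\F(\Delta,\zeta)}
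\]
is real analytic on $\Lambda$. Since $\partial_z\F(\Delta_*,\zeta)<0$, it tends to $-\infty$ at the right endpoint of $\Lambda$.

\step{2}{An exact formula for the Wronskians}

Put $e_{2k}\leqdef\lambda^kG_\Delta$ and $e_{2k+1}\leqdef\lambda^kG_\Delta'$ for $k\geq0$. By \eqref{eq:ode},
\[
e_{2k}'=e_{2k+1},\qquad e_{2k+1}'=\frac{e_{2k+2}}{z^2(1-z)}+\frac{e_{2k+1}}{1-z}.
\]
It follows by induction that $G_\Delta^{(j)}=\sum_{\ell=0}^jb_{j\ell}(z)\,e_\ell$, where the $b_{j\ell}$ are smooth, do not depend on $\Delta$, and satisfy $b_{jj}>0$. At $z=\zeta$, we have $(e_0,e_1,e_2,e_3,\ldots)=G_\Delta(\zeta)\,(1,r,\lambda,\lambda r,\ldots)$. So, for $\Delta_0,\ldots,\Delta_{2m}\in I$ and $\boldsymbol t=(\lambda(\Delta_0),\ldots,\lambda(\Delta_{2m}))$,
\begin{equation}\label{eq:Wronskian}
\det\big[G_{\Delta_i}^{(j)}(\zeta)\big]_{i,j=0}^{2m}=C\,D_{\boldsymbol t}(1,r,\lambda,\lambda r,\ldots,\lambda^{m-1},\lambda^{m-1}r,\lambda^m),
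\end{equation}
where $C=\prod_{i=0}^{2m}b_{ii}(\zeta)G_{\Delta_i}(\zeta)>0$.

\step{3}{A negative minor}

The next lemma is proved in Appendix~\ref{app:sign}. Its hypotheses are the properties of $r$ found in Step~1.

\begin{lemma}[A sign obstruction]\label{lem:sign}
Let $r$ be real analytic on a bounded open interval $\Lambda$, and suppose that $r$ tends to $-\infty$ at the right endpoint. Then, for every nonempty open interval $V\subseteq\Lambda$, there are $m\in\N$ and $t_0<\cdots<t_{2m}$ in $V$ such that
\begin{equation}\label{eq:sign}
(-1)^mD_{\boldsymbol t}(1,r,\lambda,\lambda r,\ldots,\lambda^{m-1},\lambda^{m-1}r,\lambda^m)<0.
\end{equation}
\end{lemma}

Apply the lemma with $V=\lambda(I)$, and let $\Delta_0>\cdots>\Delta_{2m}$ be the points of $I$ that correspond to $t_0<\cdots<t_{2m}$. Reversing the $2m+1$ rows on the left of \eqref{eq:Wronskian} puts the $\Delta$-values in increasing order and multiplies the determinant by $(-1)^{m(2m+1)}=(-1)^m$. The resulting Wronskian is negative by \eqref{eq:sign}. For small $h>0$, the points $\zeta,\zeta+h,\ldots,\zeta+2mh$ lie in $J$, and Lemma~\ref{lem:limit} gives
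\[
\det\big[G_{\Delta_{2m-i}}(\zeta+jh)\big]_{i,j=0}^{2m}<0.
\]
This proves Theorem~\ref{thm:G}. \qed

\begin{remark}[Uniformity near $z=1$]
The statement of \cite[Theorem~5.1]{OR} lets $m$ depend on $z_0$, but its proof gives one $m$ for all $z_0$. Lemma~\ref{lem:sign} yields this too. Write $r_\zeta$ for the function of Step~1, put $s=1-\zeta$ and $y=-\log s$, and let $\psi=\Gamma'/\Gamma$. For fixed $\Delta\in(0,1/2)$, \cite[Eq.~15.8.10]{DLMF} gives $B(\Delta,\Delta)G_\Delta(1-s)=yA(s)-E(s)$, where $A$ and $E$ are analytic at $0$, $A(0)=1$, and $E(0)=2\psi(\Delta)-2\psi(1)$. Hence $s\,r_\zeta=1/(y-E(0))+O(s)$, and
\[
y^2s\,r_\zeta(\lambda)-y\longrightarrow2\psi(\Delta)-2\psi(1),\qquad\zeta\uparrow1.
\]
As a function of $\lambda$, the limit satisfies the hypotheses of Lemma~\ref{lem:sign} on $(-1/4,0)$. Choose $m$ and $\boldsymbol t$ for this limit, with $V=\lambda(I)$. Replacing $r$ by $\alpha r+\beta$ multiplies the determinant in \eqref{eq:sign} by $\alpha^m$, so \eqref{eq:sign} holds for $r_\zeta$ whenever $\zeta$ is close enough to one. Thus the same order, and even the same $\Delta$-values, give negative minors arbitrarily close to $z=1$.
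\end{remark}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Auxiliary arguments for the proof of sharpness}\label{app:sign}

A real symmetric kernel $K$ is \emph{positive semidefinite} on an interval if every matrix $[K(x_i,x_j)]$ with nodes in that interval is positive semidefinite. The \emph{L\"owner kernel} of a real analytic function $g$ on $\Lambda$ is
\[
L_g(x,y)\leqdef\frac{g(x)-g(y)}{x-y}\quad(x\neq y),\qquad L_g(x,x)\leqdef g'(x).
\]
It is real analytic on $\Lambda^2$. This is clear off the diagonal, and if $g(x)=\sum_k\gamma_k(x-c)^k$ near $c$, then $L_g(x,y)=\sum_{i,j}\gamma_{i+j+1}(x-c)^i(y-c)^j$ near $(c,c)$. The next two lemmas are the classical facts credited in Section~\ref{sec:intro}.

\subsection{From interlaced determinants to the L\"owner kernel}

\begin{lemma}[L\"owner's determinants]\label{lem:Loewner}
Let $g$ be real analytic on an open interval $U$. Suppose that
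\begin{equation}\label{eq:even}
D_{\boldsymbol t}(1,g,\lambda,\lambda g,\ldots,\lambda^{m-1},\lambda^{m-1}g)\geq0
\end{equation}
for all $m\in\N$ and all $t_1<\cdots<t_{2m}$ in $U$. Then $L_g$ is positive semidefinite on $U$.
\end{lemma}

\begin{proof}
Take the nodes to be $x_1<y_1<\cdots<x_m<y_m$, and put
\[
P(\lambda)\leqdef\prod_{k=1}^m(\lambda-x_k),\qquad p_j(\lambda)\leqdef\prod_{k\neq j}(\lambda-x_k).
\]
The $p_j$ form a basis of the polynomials of degree less than $m$. Replacing the list in \eqref{eq:even} by $(p_1,p_1g,\ldots,p_m,p_mg)$ makes the same change of basis twice, so it multiplies the determinant by a nonzero square.

Subtract $g(x_j)$ times the column $p_j$ from the column $p_jg$. The latter becomes $P(\lambda)L_g(\lambda,x_j)$, which vanishes at every $x_i$. Listing the odd-numbered rows first, and likewise the columns, leaves the determinant unchanged. Since $[p_j(x_i)]$ is diagonal, we obtain
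\[
0\leq\det\begin{pmatrix}[p_j(x_i)]&0\\ {[p_j(y_i)]}&[P(y_i)L_g(y_i,x_j)]\end{pmatrix}
=\det\big[L_g(y_i,x_j)\big]_{i,j=1}^m\prod_{i=1}^mp_i(x_i)P(y_i).
\]
Both $p_i(x_i)$ and $P(y_i)$ have sign $(-1)^{m-i}$, so $\det[L_g(y_i,x_j)]\geq0$. Letting $y_i\downarrow x_i$ gives $\det[L_g(x_i,x_j)]\geq0$. As $m$ and the $x_i$ are arbitrary, all principal minors of the symmetric matrix $[L_g(x_i,x_j)]$ are nonnegative. It is therefore positive semidefinite.
\end{proof}

\subsection{Propagation along an interval}

\begin{lemma}[Propagation of positivity]\label{lem:propagation}
Let $\Lambda$ be an open interval, and let $K$ be symmetric and real analytic on $\Lambda^2$. If $K$ is positive semidefinite on some nonempty open subinterval, then $K(x,x)\geq0$ for every $x\in\Lambda$.
\end{lemma}

\begin{proof}
Put $K_{ij}(x)\leqdef(\partial_1^i\partial_2^jK)(x,x)$. Let $S$ be the set of $x\in\Lambda$ at which $[K_{ij}(x)]_{i,j=0}^n$ is positive semidefinite for every $n\geq0$. By continuity, $S$ is closed in $\Lambda$.

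Any open interval on which $K$ is positive semidefinite lies in $S$. Indeed, $[K_{ij}(x)]_{i,j=0}^n$ is the limit of $T_h\,[K(x+ih,x+jh)]_{i,j=0}^n\,T_h^{\mathsf T}$ as $h\downarrow0$, where the matrix $T_h$ forms the forward difference quotients of orders $0,\ldots,n$. In particular, $S$ is nonempty.

Conversely, let $x\in S$. Choose an open interval $N\ni x$ such that the Taylor series of $K$ at $(x,x)$ converges absolutely to $K$ on $N^2$. For finitely many $t_p\in N$ and $b_p\in\R$,
\[
\sum_{p,q}b_pb_qK(t_p,t_q)=\lim_{n\to\infty}\sum_{i,j=0}^nc_ic_jK_{ij}(x)\geq0,\qquad c_i\leqdef\sum_pb_p\frac{(t_p-x)^i}{i!}.
\]
So $K$ is positive semidefinite on $N$, and $N\subseteq S$. Thus $S$ is also open, and $S=\Lambda$. The case $n=0$ is the assertion.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sign}}

Suppose that the left-hand side of \eqref{eq:sign} is nonnegative for all $m\in\N$ and all $t_0<\cdots<t_{2m}$ in $V$. Fix $a\in V$, and put
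\[
U\leqdef V\cap(a,\infty),\qquad g(\lambda)\leqdef\frac{r(\lambda)-r(a)}{\lambda-a},\qquad g(a)\leqdef r'(a).
\]
Then $g$ is real analytic on $\Lambda$. Since $\Lambda$ is bounded, $g$ tends to $-\infty$ at its right endpoint.

Take $t_0=a$ and $t_1<\cdots<t_{2m}$ in $U$. For $k=m-1,\ldots,0$, in this order, subtract $r(a)$ times the column $\lambda^k$ from the column $\lambda^kr$, and subtract $a$ times the column $\lambda^k$ from the column $\lambda^{k+1}$. The list in \eqref{eq:sign} becomes
\[
1,\quad(\lambda-a)g,\quad\lambda-a,\quad\ldots,\quad(\lambda-a)\lambda^{m-1}g,\quad(\lambda-a)\lambda^{m-1},
\]
so the first row is $(1,0,\ldots,0)$. Expand along this row, and interchange the two columns in each of the remaining $m$ pairs. The interchanges cancel the factor $(-1)^m$, so the left-hand side of \eqref{eq:sign} equals
\[
D_{(t_1,\ldots,t_{2m})}(1,g,\lambda,\lambda g,\ldots,\lambda^{m-1},\lambda^{m-1}g)\prod_{i=1}^{2m}(t_i-a).
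\]
Hence \eqref{eq:even} holds on $U$, and $L_g$ is positive semidefinite on $U$ by Lemma~\ref{lem:Loewner}. By Lemma~\ref{lem:propagation}, $g'(x)=L_g(x,x)\geq0$ throughout $\Lambda$. A nondecreasing function cannot tend to $-\infty$ at the right endpoint of its interval. This contradiction proves the lemma. \qed

\section*{Data availability statement}

The proofs rely on no data and no numerical computation.

\section*{Statement of AI use}

The arguments and the text of this paper were produced by an AI system.

\end{document}
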